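\documentclass[reqno]{amsart}
\usepackage{geometry,amssymb,mathtools,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\crc}{{\mathbb S^1}}
\newcommand{\Prob}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\hell}{\mathbb H}
\newcommand{\wass}{\mathbb W_1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem*{thmA}{Theorem A}
\allowdisplaybreaks

\title[Convergence rates for the discrete DLSS equation]{Convergence rates for the discrete Derrida-Lebowitz-Speer-Spohn equation\\ with vacuum and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

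\begin{document}

\begin{abstract}
We study the scheme of Matthes, Rott, Savar\'e and Schlichting for the DLSS equation on the circle, which is known to converge along subsequences as the mesh size $\delta$ tends to zero. If the square root of the initial density is in $H^s$, we show that the Hellinger error has the optimal order $\delta^{\min\{s,2\}}$, uniformly in time, up to a logarithm at $s=2$. The density may vanish, and nothing is assumed about the solution. For an arbitrary initial probability measure, we show that the weak solution is unique and that the scheme converges to it at a slow but universal rate. The main tool is a nonlinear coercivity inequality that controls six derivatives of the square root across the vacuum.
\end{abstract}

\maketitle

\section{Introduction and main results}
This paper is about the approximation of the Derrida-Lebowitz-Speer-Spohn (DLSS) equation
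\begin{equation}\label{eq:DLSS}
\partial_t\rho=-\partial_{xx}(\rho\,\partial_{xx}\log\rho)\qquad\text{on }\crc=\R/\mathbb Z
\end{equation}
by the structure preserving scheme of Matthes, Rott, Savar\'e and Schlichting \cite{MRSS},
\begin{equation}\label{eq:scheme}
\dot\rho^\delta=-\Delta_\delta J^\delta,\qquad
J^\delta_\kappa=\frac2{\delta^2}\Big(\sqrt{\rho^\delta_{\kappa+1}\rho^\delta_{\kappa-1}}-\rho^\delta_\kappa\Big).
\end{equation}
Here $\delta=1/N$ with $N\ge2$, and $\Delta_\delta f=\delta^{-2}(f(\cdot+\delta)-2f+f(\cdot-\delta))$. The unknown $\rho^\delta(t)$ is a probability density with constant value $\rho^\delta_\kappa(t)$ on the cell $I_\kappa=[(\kappa-\frac12)\delta,(\kappa+\frac12)\delta)$. We write $\widehat\mu^\delta$ for the step function with values $\mu(I_\kappa)/\delta$, and $\hell(\rho,\eta)=\|\sqrt\rho-\sqrt\eta\|_{L^2}$ for the Hellinger distance.

By a \emph{weak solution} of \eqref{eq:DLSS} we mean a weakly continuous curve $\rho:[0,\infty)\to\Prob(\crc)$ such that $u=\sqrt\rho\in L^2_{\rm loc}((0,\infty);H^2(\crc))$ and, in the sense of distributions,
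\begin{equation}\label{eq:weak}
\partial_t\rho=-J_{xx},\qquad J=2(uu_{xx}-u_x^2).
\end{equation}
The main theorem of \cite{MRSS} says that, for every initial measure, a subsequence of the discrete solutions converges to a weak solution. We strengthen it as follows; the precise statement is Theorem~A in Section~\ref{sec:limit}.

\begin{result}\label{res:A}
Let $\rho$ be the weak solution with datum $\mu\in\Prob(\crc)$, and let $\rho^\delta$ solve \eqref{eq:scheme} with datum $\widehat\mu^\delta$. If $\mu=u_0^2\dd x$ with $0\le u_0\in H^s(\crc)$, $s>0$, then
\[
\sup_{t\ge0}\hell\big(\rho^\delta(t),\widehat{\rho(t)}{}^\delta\big)\le C_s\|u_0\|_{\dot H^s}\,\eps_s(\delta),\qquad
\eps_s(\delta):=\begin{cases}\delta^s,&s<2,\\ \delta^2\log(1/\delta),&s=2,\\ \delta^2,&s>2.\end{cases}
\]
The powers of $\delta$ are optimal. For general $\mu$, the whole sequence converges: $\hell(\rho^\delta(t),\rho(t))\to0$, uniformly in $\mu\in\Prob(\crc)$ and in $t\ge t_0$, for each $t_0>0$.
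\end{result}

\subsection{DLSS equation --- existence and uniqueness}
Equation \eqref{eq:DLSS} was derived in \cite{DLSS}. Global weak solutions were constructed in \cite{JP,JM08,GST}. J\"ungel and Pinnau \cite{JP} noticed that the flow formally contracts $\hell$, and Fischer \cite{Fischer} used this to prove uniqueness among solutions with both $\rho^{1/2}$ and $\rho^{1/4}$ in $L^2(0,T;H^2)$. Recently, Matthes, Savar\'e and Schlichting \cite{MSS} showed that, on convex domains in any dimension, the equation for $\sqrt\rho$ generates a canonical contraction semigroup on the non-negative functions in $L^2$.

These uniqueness results concern absolutely continuous data. Contraction in $\hell$ alone cannot reach singular measures, since these are not Hellinger limits of densities. We prove stability with respect to the Kantorovich distance $\wass$ instead, with the modulus
\[
\omega(r):=\big(\log\log(e^e+1/r)\big)^{-1/8},\qquad\omega(0):=0 .
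\]

\begin{result}\label{res:B}
For each $\mu\in\Prob(\crc)$ there is exactly one weak solution with $\rho(0)=\mu$. Any two weak solutions satisfy, with a universal constant $C$,
\begin{equation}\label{eq:stab}
\hell(\rho(t),\eta(t))\le C\,\omega\big(\wass(\rho(0),\eta(0))^4/t\big)\qquad\text{for all }t>0 .
\end{equation}
\end{result}
No condition on $\rho^{1/4}$ is imposed here.

\subsection{DLSS equation --- regularity}
Solutions are smooth as long as they are positive \cite{BLS}, but it is not known whether positivity persists. Without a lower bound, the dissipation of the entropy and of the Fisher information control two and three derivatives of $\sqrt\rho$, respectively, see \cite{JM06,JM08}. For the strong solutions of \cite{MSS}, the bi-Laplacian of $\sqrt\rho$ is in $L^1$. Our error analysis needs six derivatives.

\begin{result}\label{res:C}
Every weak solution $\rho=u^2$ satisfies, for all $t>0$,
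\[
\|\partial_x^4u(t)\|_{L^2}^2+\int_t^\infty\big(\|\partial_x^6u\|_{L^2}^2+\|\partial_t\partial_{xx}u\|_{L^2}^2\big)\dd s\le\frac C{t^2}.
\]
It is strictly positive and smooth on an open set of times of full measure.
\end{result}

\subsection{DLSS equation --- error analysis of numerical schemes}
Convergent discretizations of \eqref{eq:DLSS} include those in \cite{BEJ,MO}; see \cite{MRSS} for a survey. The scheme \eqref{eq:scheme} has been extended to nonlinear mobilities in \cite{MiSS}, and to the confined equation in \cite{MS}. Closest to Result~\ref{res:A} is the work of Bukal \cite{Bukal}, whose fully discrete scheme has the same fourth-order spatial operator as \eqref{eq:scheme}. He uses its monotonicity to bound the Hellinger error by $O(\tau+\delta^2)$ for time step $\tau$, \emph{assuming} that the exact solution is sufficiently smooth. We use monotonicity in the same spirit. The additional observation is that the consistency error can be arranged to be linear in $\sqrt\rho$, so that Result~\ref{res:C} controls it even near the vacuum.

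Two questions remain open. We do not know whether the logarithm at $s=2$ is necessary. For general measures our rate is only $(\log\log(1/\delta))^{-1/8}$, and we have not been able to prove an algebraic one.

\section{Functional inequalities for the DLSS operator}

\subsection{Notation and basic identities}
The norm and scalar product of $L^2(\crc)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, also for step functions, and $L^2_+$ is the cone of non-negative functions. The seminorm $\|\cdot\|_{\dot H^s}$ is defined by the Fourier weights $|2\pi j|^s$. Constants $c,C>0$ are universal unless indicated by a subscript. We mollify periodic functions with
\[
k_\ell(x):=\frac1{\pi\ell\cosh(x/\ell)},\qquad\text{which satisfies}\qquad|k_\ell'|\le\ell^{-1}k_\ell,\quad|k_\ell''|\le\ell^{-2}k_\ell .
\]
Let $\D$ be the set of smooth, strictly positive functions on $\crc$. For $u=\sqrt\rho\in\D$, equation \eqref{eq:DLSS} reads
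\begin{equation}\label{eq:u}
\partial_tu+A(u)=0,\qquad A(u):=u_{xxxx}-\frac{u_{xx}^2}u .
\end{equation}
Integration by parts gives $(A(u),u)=0$, and the monotonicity identity of \cite{JP},
\begin{equation}\label{eq:mono}
(A(u)-A(v),u-v)=\int uv\Big(\frac{u_{xx}}u-\frac{v_{xx}}v\Big)^2\dd x\qquad\text{for }u,v\in\D.
\end{equation}
Given $u\in\D$, we put $\av f:=\int u^2f\dd x$ and
\[
q:=\frac{u_x}u,\qquad V:=\frac{u_{xx}}u=q_x+q^2,\qquad Z:=V_x,\qquad\LL f:=f_{xx}+2qf_x,\qquad\chi:=\LL V .
\]
The rules of calculus are
\[
\av{f_x}=-2\av{qf},\qquad\av{g\,\LL f}=-\av{g_xf_x},\qquad(uf)_{xx}=u(\LL f+Vf).
\]
In particular $u_{xxxx}=u(\chi+V^2)$ and $A(u)=u\chi$. We also define the sixth-order expression $B(u):=u\,\LL\chi$. The first rule with $f=q^{n-1}$ gives
\begin{equation}\label{eq:q}
(n-3)\av{q^n}=(n-1)\av{q^{n-2}V}.
\end{equation}
For $n=4$ this yields, after approximation, a well-known inequality (cf.~\cite{LV}):
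\begin{equation}\label{eq:LV}
\|u_x^2/u\|\le3\|u_{xx}\|\qquad\text{for }0\le u\in H^2(\crc),
\end{equation}
where the quotient is zero on $\{u=0\}$.

\subsection{The inequalities}
The first lemma is the main one. It says that the linear and the nonlinear part of $A$ cannot cancel, however small $u$ is.

\begin{lemma}[Coercivity]\label{lem:coer}
For all $u\in\D$,
\begin{align}
\|u_{xxxx}\|+\|uV^2\|&\le C\|A(u)\|,\label{eq:H4}\\
\|\partial_x^6u\|+\|\partial_{xx}A(u)\|+\|uV^3\|&\le C\|B(u)\|.\label{eq:H6}
\end{align}
\end{lemma}

\begin{lemma}[Interpolation]\label{lem:inter}
For all $u,f\in\D$ and $\lambda>0$,
\[
\|A(u)\|\le C\big(\|A(f)\|+\lambda^2\|u-f\|+\lambda^{-1}\|B(u)\|\big).
\]
\end{lemma}

The third lemma is a weighted form of the dissipation of power-type entropies \cite{JM06}, with explicit dependence on a small exponent.

\begin{lemma}[Weighted dissipation]\label{lem:renyi}
Let $0<\alpha\le\frac12$, and let $b\in\D$ satisfy $b_x^2/b^2+|b_{xx}|/b\le\Lambda$. Put $\RR(u):=\int b^{2-\alpha}u^\alpha\dd x$ and $\phi:=(u/b)^{\alpha/4}$. Then, for $u\in\D$,
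\[
c\int b^2\phi_x^4\dd x\le-\alpha^2\,\RR'(u)[A(u)]+C\Lambda^2\RR(u).
\]
\end{lemma}

\subsection{Proof of Lemma \ref{lem:coer}}
Let $n\in\{8,12\}$ and $m=n/2$, and define
\[
\mathsf q^n=\av{q^n},\quad\mathsf p^n=\av{V_+^{m}},\quad\mathsf v^n=\av{V^{m}},\quad\mathsf z^n=\av{|Z|^{n/3}},\quad\mathsf x^n=\av{|\chi|^{n/4}} .
\]
Assign the degrees $1,2,3,4$ to $q,V,Z,\chi$. By H\"older's inequality, the average of a monomial of total degree $n$ is bounded by the same monomial in $\mathsf q,\mathsf v^2,\mathsf z^3,\mathsf x^4$. We claim that
\begin{equation}\label{eq:all}
\mathsf q+\mathsf v+\mathsf z\le C\mathsf x .
\end{equation}
We start with the positive part of $V$. The ground state identity $\av{W_x^2}=\int(uW)_x^2\dd x+\av{VW^2}$ with $W=V_+^{(m-1)/2}$ gives
\[
\mathsf p^n\le\frac{(m-1)^2}4\av{V_+^{m-3}Z^2}=-\frac{(m-1)^2}{4(m-2)}\av{V_+^{m-2}\chi}\le C\mathsf p^{n-4}\mathsf x^4 .
\]
Hence $\mathsf p\le C\mathsf x$. Since $n$ is even, \eqref{eq:q} implies $\mathsf q^n\le C\av{q^{n-2}V_+}\le C\mathsf q^{n-2}\mathsf p^2$. Therefore $\mathsf q\le C\mathsf x$.

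Next, put $r=n/3$. We substitute $V=q_x+q^2$ in one factor of $V^m$, and $Z=V_x$ in one factor of $|Z|^r$, and integrate by parts. Using $Z_x=\chi-2qZ$, we get
\begin{align*}
\av{V^m}&=-\av{q^2V^{m-1}}-(m-1)\av{qV^{m-2}Z},\\
\av{|Z|^r}&=-(r-1)\av{V|Z|^{r-2}\chi}+(2r-4)\av{qV|Z|^{r-2}Z}.
\end{align*}
With $M=\max\{\mathsf v,\mathsf z,\mathsf x\}$, it follows that
\[
\mathsf v^4\le\mathsf q^2\mathsf v^2+C\mathsf q\mathsf z^3\le C\mathsf xM^3,\qquad
\mathsf z^6\le C\mathsf v^2(\mathsf x^4+\mathsf q\mathsf z^3)\le C\mathsf xM^5 .
\]
Thus $M\le C\mathsf x$, which proves \eqref{eq:all}.

For $n=8$, we have $\mathsf v^4=\|uV^2\|$ and $\mathsf x^4=\|A(u)\|$, and \eqref{eq:H4} follows. Now let $n=12$. Then
\[
\tfrac32\av{|\chi|^{1/2}\chi_x^2}=-\av{|\chi|^{1/2}\chi\,\LL\chi}\le\mathsf x^6\|B(u)\|,
\]
and $\av{|\chi|^{3/2}Z^2}\le C\mathsf x^{12}$ by \eqref{eq:all}. Consequently,
\[
\mathsf x^{12}=\av{|\chi|\chi\,\LL V}=-2\av{|\chi|\chi_xZ}
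\le2\av{|\chi|^{1/2}\chi_x^2}^{1/2}\av{|\chi|^{3/2}Z^2}^{1/2}\le C\mathsf x^9\|B(u)\|^{1/2},
\]
so $\mathsf x^6\le C\|B(u)\|$. By \eqref{eq:all}, the $L^2$-norms of $uV\chi$, $uZ^2$ and $uV^3$ are at most $C\mathsf x^6$. This proves \eqref{eq:H6}, because
\[
\partial_{xx}A(u)=B(u)+uV\chi,\qquad\partial_x^6u=B(u)+u(3V\chi+2Z^2+V^3).
\]

\subsection{Proof of Lemma \ref{lem:inter}}
Let $\Theta$ be the bracket on the right-hand side. Splitting the Fourier series of $u$ at $|2\pi j|^2=\lambda$ and using Lemma~\ref{lem:coer},
\[
\|u_{xxxx}\|\le\|f_{xxxx}\|+\lambda^2\|u-f\|+\lambda^{-1}\|\partial_x^6u\|\le C\Theta .
\]
Hence $\lambda^2\|(u-f)_{xx}\|^2\le\lambda^2\|u-f\|\,\|(u-f)_{xxxx}\|\le C\Theta^2$. It remains to bound $g:=uV^2$. The function $\tilde g:=f_{xx}^2/f$ satisfies $\|\tilde g\|\le C\Theta$ by \eqref{eq:H4}, and pointwise
\[
g^2=V^2u_{xx}^2\le2V^2(u-f)_{xx}^2+2V^2f\tilde g\le2V^2(u-f)_{xx}^2+2g\tilde g+2V^2|u-f|\tilde g .
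\]
We use this on $\{|V|\le\lambda\}$, and $g^2\le\lambda^{-2}u^2V^6$ with \eqref{eq:H6} on the complement. The outcome is $\|g\|^2\le C\Theta^2+C\Theta\|g\|$, so $\|g\|\le C\Theta$.

\subsection{Proof of Lemma \ref{lem:renyi}}
Put $w=b^{2-\alpha}u^\alpha$, $\gamma=b_x/b$, $p=q-\gamma$ and $P=(wp)_x/w$. Then $w_x=(\alpha p+2\gamma)w$ and $V=P+(1-\alpha)p^2+b_{xx}/b$. Since $w\chi=(u/b)^{\alpha-2}(u^2V_x)_x$, two integrations by parts give
\[
-\RR'(u)[A(u)]=-\alpha\int w\chi\dd x=\alpha(2-\alpha)\int wPV\dd x .
\]
Further, $\int wPp^2\dd x=-2\int wp^2p_x\dd x=\frac23\int w(\alpha p^4+2\gamma p^3)\dd x$. By Young's inequality,
\[
\int wPV\dd x\ge\int w\Big(\frac23(1-\alpha)(\alpha p^4+2\gamma p^3)-\frac{\Lambda^2}4\Big)\dd x\ge\int w\big(c\alpha p^4-C\alpha^{-3}\Lambda^2\big)\dd x .
\]
The claim follows since $b^2\phi_x^4=(\alpha/4)^4wp^4$.

\section{The flow on the continuous torus}

\subsection{Properties of the flow}
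We state four properties of the flow and deduce Results~\ref{res:B} and~\ref{res:C} from them. Their proofs fill the rest of the section. The semigroup below is the periodic counterpart of the one in \cite{MSS}. In one dimension it has a short construction, which we include since we need smooth positive approximations.

\begin{proposition}\label{prp:flow}
There is a continuous semigroup $(S_t)_{t\ge0}$ of contractions on $L^2_+$, which preserves the norm and commutes with translations, such that $u(t)=S_tu_0$ has the following properties. In the notation of Lemma~\ref{lem:renyi}, for $0\le t_0<t_1$,
\begin{equation}\label{eq:renyi}
\int_{t_0}^{t_1}\!\!\int b^2\phi_x^4\dd x\dd t\le C\big(\alpha^2+\Lambda^2(t_1-t_0)\big)\|b\|^{2-\alpha}\|u_0\|^\alpha .
\end{equation}
If $u_0\in\D$, then $u$ is Lipschitz in $L^2$ and bounded in $H^4$, and moreover:
\begin{enumerate}
\item[\textup{(P)}] the set $\OO=\{t>0:\min u(t)>0\}$ is open and has full measure, and $u$ is a smooth solution of \eqref{eq:u} on $\OO\times\crc$.
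\end{enumerate}
\end{proposition}

As in the interpolation theory of monotone operators \cite{Brezis}, we measure the regularity of a datum by
\[
K(t,u_0):=\inf_{f\in\D}\big(\|u_0-f\|+t\|A(f)\|\big).
\]
This is non-decreasing in $t$ and $1$-Lipschitz in $u_0$. Constant functions $f$ show that $K(t,u_0)\le\|u_0-\int u_0\|\le\|u_0\|$.

\begin{proposition}\label{prp:reg}
For each $u_0\in L^2_+\setminus\{0\}$, the curve $u(t)=S_tu_0$ is locally Lipschitz in $L^2$ on $(0,\infty)$ and has property \textup{(P)}. For all $t>0$,
\begin{equation}\label{eq:reg}
\|u_{xxxx}(t)\|^2+\int_t^\infty\big(\|\partial_x^6u\|^2+\|\partial_tu_{xx}\|^2\big)\dd s\le C\,\frac{K(t,u_0)^2}{t^2}.
\end{equation}
\end{proposition}

In particular, if $\|u_0\|=1$, then $\rho=u^2$ is a weak solution. Mollifying Lipschitz test functions shows that
\begin{equation}\label{eq:W1}
\wass(\mu,\nu)^2\le C\sup\Big\{\int\zeta\dd(\mu-\nu):\|\zeta_{xx}\|_{L^\infty}\le1\Big\}.
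\end{equation}
Thus \eqref{eq:weak} and \eqref{eq:reg} imply
\begin{equation}\label{eq:flux}
\|J(t)\|_{L^1}\le4\|u_{xx}(t)\|\le Ct^{-1/2},\qquad\wass(\rho(t),\rho(0))\le Ct^{1/4}.
\end{equation}

\begin{proposition}\label{prp:stab}
Estimate \eqref{eq:stab} holds for $\rho(t)=(S_tu_0)^2$ and $\eta(t)=(S_tv_0)^2$ whenever $u_0,v_0\in L^2_+$ have unit norm.
\end{proposition}

\begin{lemma}\label{lem:ident}
Every weak solution $\eta$ satisfies $\eta(t)=\big(S_{t-t_0}\sqrt{\eta(t_0)}\big)^2$ for almost every $t_0>0$ and all $t\ge t_0$.
\end{lemma}

\begin{proof}[Proof of Results \ref{res:B} and \ref{res:C}]
Let $\mu\in\Prob(\crc)$. By Proposition~\ref{prp:stab}, $S_t\sqrt{k_\ell*\mu}$ has an $L^2$-limit $u(t)$ as $\ell\to0$, for each $t>0$. It satisfies $u(t+s)=S_tu(s)$, and $\wass(u(t)^2,\mu)\le Ct^{1/4}$ by \eqref{eq:flux}. So $u^2$ is a weak solution with datum $\mu$. For arbitrary weak solutions, Lemma~\ref{lem:ident} lets us apply Propositions~\ref{prp:reg} and~\ref{prp:stab} from time $t_0$ on. Letting $t_0\to0$ gives Result~\ref{res:C} and \eqref{eq:stab}, and hence uniqueness.
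\end{proof}

\subsection{Proof of Proposition \ref{prp:flow}}
We first solve $u+\tau A(u)=f$ in $\D$, for given $f\in\D$ and $\tau>0$. Positive solutions in $H^4$ are smooth. As in \cite{JP}, divide by $u$ and integrate. Since $\int\chi\dd x=-2\int q_x^2\dd x$,
\[
\int\frac fu\dd x+2\tau\int q_x^2\dd x=1 .
\]
So $\osc\log u\le(2\tau)^{-1/2}$ and $\max u\ge\int f$, while $\min u\le\|u\|\le\|f\|$. Therefore $u$ is a priori bounded above and away from zero, and bounded in $H^4$ by \eqref{eq:H4}. The linearization $I+\tau A'(u):H^4\to L^2$ is a compact perturbation of $I+\tau\partial_x^4$ and is injective by \eqref{eq:mono}, so it is invertible. The continuity method along the segment from $1$ to $f$ now provides a solution.

The Crandall--Liggett theorem \cite{CL}, applied to the closure of $A$, says the following. If $A$ is monotone and the range of $I+\tau A$ contains the domain of $A$ for all $\tau>0$, then the implicit Euler iterates $u^n+\tau A(u^n)=u^{n-1}$ converge as $\tau\to0$, locally uniformly in time, and the limit extends to a continuous contraction semigroup on the closure of the domain. This defines $S_t$ on $L^2_+$, and $S_t$ commutes with translations.

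Let $u_0\in\D$. Along the iteration, $\int u^n$ does not decrease, whereas $\|u^n\|$ and, by \eqref{eq:mono}, $\|A(u^n)\|$ do not increase. So $u$ is Lipschitz in $L^2$. By \eqref{eq:H4} the iterates are bounded in $H^4$, hence they converge in $C^3$, and $u$ is continuous in $C^3$. Concavity of $\RR$ gives
\[
-\tau\RR'(u^n)[A(u^n)]\le\RR(u^n)-\RR(u^{n-1}),
\]
and $0\le\RR(u^n)\le\|b\|^{2-\alpha}\|u_0\|^\alpha$. We sum the inequality of Lemma~\ref{lem:renyi} over $n$ and obtain \eqref{eq:renyi} by lower semi-continuity, first for $u_0\in\D$ and then for all $u_0\in L^2_+$.

Now take $b=1$ and $\Lambda=0$. If $u(t)$ has a zero, then $\int\phi_x^4\dd x\ge(\max u(t))^\alpha\ge(\int u_0)^\alpha$. By \eqref{eq:renyi}, such times form a set of measure at most $C\alpha^2(\|u_0\|/\int u_0)^\alpha$. Letting $\alpha\to0$ shows that the open set $\OO$ has full measure. On compact subsets of $\OO$ the iterates stay away from zero, so the limit solves $\partial_tu+u_{xxxx}=u_{xx}^2/u$ there, and it is smooth by parabolic bootstrapping. Finally, $\ddt\|u\|^2=-2(A(u),u)=0$ almost everywhere.

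\subsection{Proof of Proposition \ref{prp:reg}}
Assume first that $u_0\in\D$. Since $\|u(t+\eps)-u(t)\|$ does not increase in $t$, neither does $\|\partial_tu\|=\|A(u)\|$ on $\OO$. On $\OO$ we have $\partial_tV=\LL(\partial_tu/u)=-\LL\chi$. Applying \eqref{eq:mono} to $u(t+\eps)$ and $u(t)$, dividing by $\eps^2$ and letting $\eps\to0$, we find
\[
\ddt\|A(u)\|^2=-2\int u^2(\partial_tV)^2\dd x=-2\|B(u)\|^2\qquad\text{on }\OO .
\]
Hence the bounded, non-increasing function $a(t):=\sup\{\|A(u(s))\|:s\in\OO,\ s>t\}$ satisfies
\begin{equation}\label{eq:B}
2\int_t^\infty\|B(u)\|^2\dd s\le a(t)^2 .
\end{equation}
Let $f\in\D$. For almost every $s$, Lemma~\ref{lem:inter} applies to $u(s)$ and $S_sf$, and we have $\|A(S_sf)\|\le\|A(f)\|$ and $\|u(s)-S_sf\|\le\|u_0-f\|$. Averaging over $s\in(t,2t)$ and using \eqref{eq:B},
\[
a(2t)\le C_0\big(\|A(f)\|+\lambda^2\|u_0-f\|+\lambda^{-1}t^{-1/2}a(t)\big).
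\]
Choose $\lambda=4C_0t^{-1/2}$ and take the infimum over $f$. Then $2t\,a(2t)\le CK(t,u_0)+\frac12t\,a(t)$. Iteration along $t,t/2,t/4,\dots$ yields $t\,a(t)\le CK(t,u_0)$. Now \eqref{eq:reg} follows from \eqref{eq:B} and Lemma~\ref{lem:coer}.

For general $u_0$, approximate in $L^2$ by data in $\D$. The bound $\|\partial_tu\|\le CK(t,u_0)/t$ and \eqref{eq:reg} pass to the limit. The solutions converge in $C^3$, locally uniformly in $t>0$, so the previous proof of (P) applies again.

\subsection{Proof of Proposition \ref{prp:stab}}
The idea is as follows. If the Hellinger distance hardly decreases between $\tau$ and $2\tau$, then $\rho/\eta$ is nearly constant on typical intervals much longer than $\tau^{1/4}$. On such intervals, $\rho$ and $\eta$ have nearly the same mass.

By density, assume $u_0,v_0\in\D$ and $W:=\wass(\rho(0),\eta(0))>0$. Write $u=\sqrt\rho$, $v=\sqrt\eta$ and $h=\|u-v\|\le\sqrt2$. Then $\ddt h^2=-2D$ almost everywhere, where $D$ is the right-hand side of \eqref{eq:mono}. Put $\psi:=(u-v)/(u+v)\in[-1,1]$. Since $(u+v)^2\psi_x=2(vu_x-uv_x)$ and $4uv\psi^2\le(u-v)^2$,
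\begin{equation}\label{eq:psi}
\int(u+v)^2\psi_x^2\dd x=-2\int\psi\,uv\Big(\frac{u_{xx}}u-\frac{v_{xx}}v\Big)\dd x\le hD^{1/2}.
\end{equation}
Fix $\tau\ge W^4$ and $L\ge2$, and set
\[
R=L\tau^{1/4},\qquad\ell=LR,\qquad\alpha=L^{-4},\qquad I(x)=(x-R,x+R),
\]
regarding all functions as periodic on $\R$. The mean of $\psi$ over $I(x)$ is $1/R$-Lipschitz in $x$. For $t\in(\tau,2\tau)$ we have $\wass(\rho(t),\eta(t))\le C\tau^{1/4}$ by \eqref{eq:flux}, and therefore
\begin{equation}\label{eq:split}
h^2=\int\psi\,(\rho-\eta)\dd x\le\frac CL+\int(\rho+\eta)\osc_{I(x)}\psi\dd x .
\end{equation}
We estimate the part with $\rho$; the part with $\eta$ is treated in the same way. Define the weight
\[
b^2:=k_\ell*\Big(\rho(\tau)+\ell^{-2}\int_\tau^{2\tau}|J|\dd t\Big).
\]
It is admissible in Lemma~\ref{lem:renyi} with $\Lambda=C\ell^{-2}$, and $\|b\|\le C$ by \eqref{eq:flux}. From \eqref{eq:weak} we get $k_\ell*\rho(t)\le b^2$ for $t\in(\tau,2\tau)$. Together with \eqref{eq:renyi} and $\alpha^2=\tau\ell^{-4}$, this gives
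\begin{equation}\label{eq:two}
\int_{I(y)}\rho(t)\dd x\le C\ell\,b(y)^2,\qquad\frac1\tau\int_\tau^{2\tau}\!\!\int b^2\phi_x^4\dd x\dd t\le C\ell^{-4}.
\end{equation}
At each time, we discard the sets $E_1=\{\phi<\frac12\}$ and $E_2=\{x:\osc_{I(x)}\phi>\frac14\}$. Since $\rho=b^2\phi^{8/\alpha}$, we have $\int_{E_1}\rho\le C2^{-8/\alpha}\le C/L$. By H\"older's inequality, Fubini's theorem and \eqref{eq:two},
\[
\int_{E_2}\rho\dd x\le CR^3\int\rho(x)\int_{I(x)}\phi_x^4\dd y\dd x\le CR^3\ell\int b^2\phi_x^4\dd y,
\]
and the time average of this is at most $CL^{-3}$. If $x\notin E_1\cup E_2$, then $\phi\ge\frac14$ on $I(x)$, and so
\[
(\osc_{I(x)}\psi)^2\le2R\int_{I(x)}\psi_x^2\dd y\le2R\,4^{8/\alpha}\int_{I(x)}\frac{\rho\,\psi_x^2}{b^2}\dd y .
\]
By \eqref{eq:two} and \eqref{eq:psi}, the integral of the right-hand side against $\rho(x)\dd x$ is at most $CR\ell\,4^{8/\alpha}D^{1/2}$, where $R\ell=L^3\tau^{1/2}$. We insert these bounds into \eqref{eq:split} and average over $(\tau,2\tau)$:
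\[
h(2\tau)^2\le\frac CL+Ce^{C_1L^4}\big(h(\tau)^2-h(2\tau)^2\big)^{1/4}.
\]
Given $t>0$, let $n=\lfloor\log_2(t/W^4)\rfloor$. We may assume that $n$ is large, since \eqref{eq:stab} is trivial otherwise. For one of the times $\tau=2^{-j}t$, $1\le j\le n$, we have $h(\tau)^2-h(2\tau)^2\le2/n$. The choice $L^4=(\log n)/(8C_1)$ then gives $h(t)^2\le h(2\tau)^2\le C(\log n)^{-1/4}$, which is \eqref{eq:stab}.

\subsection{Proof of Lemma \ref{lem:ident}}
Let $v=\sqrt\eta$. We show that, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq:benilan}
\ddt(v,f)\ge(v,A(f))\qquad\text{for all }f\in\D .
\end{equation}
This B\'enilan-type inequality is used in \cite{MSS} to characterize trajectories. Like Fischer \cite{Fischer}, we pass from $\eta$ to its square root by renormalization. We choose a renormalization with non-negative fourth derivative, which makes a hypothesis on $\eta^{1/4}$ unnecessary.

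For $\beta>0$, let $G(0)=0$, $G'(v)=1-e^{-v/\beta}$ and $\theta(v)=G'(v)/v$. Then $\theta$ is smooth on $[0,\infty)$, with $|\theta^{(j)}(v)|\le C_\beta(1+v)^{-1-j}$ for $j\le2$. By \eqref{eq:LV}, the function $\Xi:=v_{xx}^2+v_x^4/v^2$ is locally integrable in $(t,x)$. Let $\eta_\eps,J_\eps,\Xi_\eps$ be the convolutions with $k_\eps$, and $v_\eps:=\sqrt{\eta_\eps}>0$. Then
\begin{equation}\label{eq:chain}
\ddt\int fG(v_\eps)\dd x=-\frac12\int J_\eps\,\big(f\theta(v_\eps)\big)_{xx}\dd x .
\end{equation}
The bounds $|J|+|\eta_{xx}|\le C\eta^{1/2}\Xi^{1/2}$ and $|\eta_x|\le2\eta^{3/4}\Xi^{1/4}$ are preserved under convolution, by H\"older's inequality. They imply $|v_{\eps,xx}|+v_{\eps,x}^2/v_\eps\le C\Xi_\eps^{1/2}$. So the integrand on the right of \eqref{eq:chain} is bounded by $C_{\beta,f}\min\{v_\eps,1\}(1+\Xi_\eps)$. It converges almost everywhere to $J(f\theta(v))_{xx}$, also on $\{v=0\}$, where the limit is zero. As $\Xi_\eps\to\Xi$ in $L^1_{\rm loc}$, identity \eqref{eq:chain} holds for $\eps=0$. Integration by parts turns it into
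\begin{align*}
\ddt\int fG(v)\dd x&=\int\Big(f\theta(v)v_{xx}^2-v_{xx}\big(fG'(v)\big)_{xx}\Big)\dd x\\
&=\int\Big(f(\theta-G'')v_{xx}^2-f_{xx}G'v_{xx}+f_{xx}G''v_x^2+\tfrac43f_xG'''v_x^3+\tfrac13fG''''v_x^4\Big)\dd x .
\end{align*}
Now let $\beta\to0$. With $z=v_x/\beta$, the last two terms add up to $\frac\beta3e^{-v/\beta}(fz^4-4f_xz^3)\ge-C_f\beta$. The term $G''v_x^2=\frac v\beta e^{-v/\beta}\,v_x^2/v$ tends to zero by dominated convergence. Finally, $0\le\theta-G''\to1/v$ on $\{v>0\}$, and $v_{xx}=0$ almost everywhere on $\{v=0\}$. By Fatou's lemma,
\[
\ddt(v,f)\ge\int_{\{v>0\}}\Big(f\frac{v_{xx}^2}v-f_{xx}v_{xx}\Big)\dd x\ge\int\Big(f_{xx}v_{xx}-v\frac{f_{xx}^2}f\Big)\dd x,
\]
which is \eqref{eq:benilan}.

Let $u_0\in\D$ and $\Phi(t,s):=(v(t),S_su_0)$. Using \eqref{eq:benilan} with $f=S_su_0$, $s\in\OO$, we see that $(\partial_t+\partial_s)\Phi\ge0$ in distributions. If $t_0<t$ are Lebesgue points of $v:(0,\infty)\to L^2$, it follows that $\Phi(t,s+t-t_0)\ge\Phi(t_0,s)$ for all $s>0$. Letting $s\to0$ and then $u_0\to v(t_0)$ gives $(v(t),S_{t-t_0}v(t_0))\ge1$. Both factors have unit norm, so they coincide. Weak continuity of $\eta$ extends this to all $t\ge t_0$.

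\section{Continuous limit: Proof of Result \ref{res:A}}\label{sec:limit}
We use the following facts from \cite[Section 4]{MRSS}. For positive data, \eqref{eq:scheme} has a global positive solution, and $v=\sqrt{\rho^\delta}$ satisfies
\begin{equation}\label{eq:v}
\dot v=-\Delta_\delta^2v+\frac{(\Delta_\delta v)^2}v .
\end{equation}
This flow contracts $\hell$, and it extends by continuity to all non-negative data.

\begin{thmA}
Let $\rho$ be the weak solution with datum $\mu\in\Prob(\crc)$, and let $\rho^\delta$ be the solution of \eqref{eq:scheme} for an arbitrary discrete probability density $\rho^\delta(0)$.
\begin{enumerate}[\upshape(i)]
\item If $\mu=u_0^2\dd x$ with $0\le u_0\in H^s(\crc)$, $s>0$, then
\[
\sup_{t\ge0}\hell\big(\rho^\delta(t),\widehat{\rho(t)}{}^\delta\big)\le\hell\big(\rho^\delta(0),\widehat\mu^\delta\big)+C_s\|u_0\|_{\dot H^s}\,\eps_s(\delta).
\]
\item For each $s>0$ and each $\delta$, there is a non-constant $u_0\in\D$ of unit norm such that, with $\rho^\delta(0)=\widehat\mu^\delta$, the supremum in \textup{(i)} is at least $c_s\|u_0\|_{\dot H^s}\,\delta^{\min\{s,2\}}$.
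\item For every $\mu$ and every $t>0$,
\[
\hell\big(\rho^\delta(t),\rho(t)\big)\le C\,\omega\bigg(\frac{\delta^{2/3}+\wass(\rho^\delta(0),\mu)^4}{\min\{t,1\}}\bigg).
\]
\end{enumerate}
\end{thmA}
Part (iii) covers both $\widehat\mu^\delta$ and the lifted datum $(\widehat\mu^\delta+\delta)/(1+\delta)$ of \cite{MRSS}. In (i), that lifting causes an initial error of order up to $\delta^{1/2}$. For second order accuracy it should be omitted, or reduced from $\delta$ to $\delta^4$.

\begin{proof}
By continuity, we may assume $\rho^\delta(0)>0$. Let $v=\sqrt{\rho^\delta}$. Denote by $\Pi w$ and $Qw$ the step functions with values $w(\kappa\delta)$ and $(\delta^{-1}\int_{I_\kappa}w^2)^{1/2}$, respectively. The map $Q$ is $1$-Lipschitz on $L^2$, and the error in (i) is $\|v(t)-QS_tu_0\|$.

\medskip\noindent\textbf{Step 0. Two approximation estimates.}\\
Taylor's formula $\Delta_\delta w(x)-w_{xx}(x)=\frac1{6\delta^2}\int_{-\delta}^\delta(\delta-|y|)^3w_{xxxx}(x+y)\dd y$ gives the first of the bounds
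\begin{equation}\label{eq:taylor}
\|\Pi(\partial_{xx}-\Delta_\delta)w\|\le C\delta^2\|w_{xxxx}\|,\qquad\|Qw-\Pi w\|\le C\delta^2\|w_{xx}\|\quad\text{if }w\ge0 .
\end{equation}
For the second, let a bar denote cell averages. Then $\|\bar w-\Pi w\|\le C\delta^2\|w_{xx}\|$. On cells where $Qw>0$, the inequalities of Poincar\'e and Cauchy--Schwarz give
\[
0\le Qw-\bar w\le\frac{(Qw)^2-\bar w^2}{Qw}\le\delta^2\,\frac{\overline{w_x^2}}{Qw}\le\delta^2\,Q(w_x^2/w).
\]
It remains to apply \eqref{eq:LV}.

\medskip\noindent\textbf{Step 1. A linear consistency error.}\\
Let $f\in\D$, $u(t)=S_tf$ and $e=\Pi u-v$. Put $r=\Pi(\partial_{xx}-\Delta_\delta)u$. For $t\in\OO$, at each grid point,
\[
(u-v)\Big(\frac{u_{xx}^2}u-\frac{(\Delta_\delta v)^2}v\Big)=(u_{xx}-\Delta_\delta v)^2-uv\Big(\frac{u_{xx}}u-\frac{\Delta_\delta v}v\Big)^2\le(r+\Delta_\delta e)^2 .
\]
Subtracting \eqref{eq:v} from \eqref{eq:u}, and using the symmetry of $\Delta_\delta$, we obtain
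\begin{align*}
\frac12\ddt\|e\|^2&\le-\big(\Pi(\partial_x^4-\Delta_\delta^2)u+\Delta_\delta^2e,\,e\big)+\|r+\Delta_\delta e\|^2\\
&=-\big(\Pi(\partial_{xx}-\Delta_\delta)^2u,\,e\big)+\|r\|^2 .
\end{align*}
No denominator is left. We apply \eqref{eq:taylor} to $u$ and to $w=(\partial_{xx}-\Delta_\delta)u$, for which $\|w_{xxxx}\|\le2\|\partial_x^6u\|$. Thus
\begin{equation}\label{eq:err}
\ddt\|e\|^2\le C\delta^2\|\partial_x^6u\|\,\|e\|+C\delta^4\|u_{xxxx}\|^2\qquad\text{for almost every }t .
\end{equation}

\medskip\noindent\textbf{Step 2. Proof of (i).}\\
Let $\mathcal N(f):=\int_0^\infty K(t,f)\,t^{-3/2}\dd t$. As $K$ is monotone, $\sum_{j\in\mathbb Z}2^{-j/2}K(2^j,f)\le C\mathcal N(f)$. Using \eqref{eq:reg} on each interval $(2^j,2^{j+1})$, we get
\[
\int_0^\infty\big(\|\partial_x^6u\|+\|\partial_tu_{xx}\|\big)\dd t+\Big(\int_0^\infty\|u_{xxxx}\|^2\dd t\Big)^{1/2}\le C\mathcal N(f).
\]
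In particular $e$ is locally absolutely continuous. Also $\sup_t\|u_{xx}(t)\|\le C\mathcal N(f)$, because $u_{xx}(t)\to0$ as $t\to\infty$. Integration of \eqref{eq:err} gives $\sup_t\|e(t)\|\le\|e(0)\|+C\delta^2\mathcal N(f)$. By \eqref{eq:taylor} and the contractivity of $Q$ and $S_t$,
\[
\|v(t)-QS_tu_0\|\le\|v(0)-Qu_0\|+2\|u_0-f\|+C\delta^2\mathcal N(f).
\]
Use $K(t,f)\le t\|A(f)\|$ for $t\le\delta^4$, and $K(t,f)\le K(t,u_0)+\|u_0-f\|$ for $t>\delta^4$. Then let $f$ run through a minimizing sequence for $K(\delta^4,u_0)$. Since $K(\delta^4,u_0)\le\delta^2\int_{\delta^4}^\infty K(t,u_0)t^{-3/2}\dd t$, we arrive at
\[
\sup_{t\ge0}\|v(t)-QS_tu_0\|\le\|v(0)-Qu_0\|+C\delta^2\int_{\delta^4}^\infty K(t,u_0)\,t^{-3/2}\dd t .
\]
Part (i) follows from Lemma~\ref{lem:K} in the Appendix for $t\le1$, and from $K(t,u_0)\le\|u_0\|_{\dot H^s}$ for $t>1$.

\medskip\noindent\textbf{Step 3. Proof of (ii).}\\
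Fix $\delta$ and an integer $1\le j\le N/2$. Let $u_0$ be $1+\eps\cos(2\pi jx)$, normalized in $L^2$. Put $\lambda=(2\pi j)^4$ and $\gamma=\sin(\pi j\delta)/(\pi j\delta)$. The functions
\[
1+\eps e^{-\lambda t}\cos(2\pi jx)\qquad\text{and}\qquad1+\eps\gamma e^{-\gamma^4\lambda t}\cos(2\pi j\kappa\delta)
\]
satisfy \eqref{eq:u} and \eqref{eq:v}, and the respective initial conditions, up to $O(\eps^2)$. Both operators are monotone, so these functions are $O(\eps^2)$-close in $L^2$ to $S_tu_0$ and $v(t)$ at $t=1/\lambda$. For small $\eps$, the error at that time is therefore at least
\[
c\,\eps\,(e^{-\gamma^4}-e^{-1})\ge c\,\eps j^2\delta^2\ge c_s\,j^{2-s}\delta^2\|u_0\|_{\dot H^s}.
\]
Take $j=1$ if $s\ge2$, and $j=\lfloor N/2\rfloor$ if $s<2$.

\medskip\noindent\textbf{Step 4. Proof of (iii).}\\
We let the scheme regularize for a short time, and then combine (i) with \eqref{eq:stab}. Let $\partial_\pm$ be the one-sided difference quotients. Then $\|\partial_\pm v\|^2\le\|\Delta_\delta v\|$, and so $\max v\le1+\|\Delta_\delta v\|^{1/2}$. By \eqref{eq:v},
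\[
\ddt\int v\dd x=\int\frac{(\Delta_\delta v)^2}v\dd x\ge\frac{\|\Delta_\delta v\|^2}{1+\|\Delta_\delta v\|^{1/2}} .
\]
As $\int v\le1$, we get $\int_0^\delta\|\Delta_\delta v\|^{3/2}\dd t\le3$. Hence there is a time $t_*\in(0,\delta)$ with $\|\partial_+v(t_*)\|\le C\delta^{-1/3}$. Moreover, $J^\delta=2(v\Delta_\delta v-\partial_+v\,\partial_-v)$, so that
\[
\int_0^{\delta}\|J^\delta\|_{L^1}\dd t\le4\int_0^\delta\|\Delta_\delta v\|\dd t\le C\delta^{1/3}.
\]
By \eqref{eq:W1}, this implies $\wass(\rho^\delta(t_*),\rho^\delta(0))\le C\delta^{1/6}$.

Let $u_*$ be the piecewise linear interpolant of $v(t_*)$, normalized in $L^2$. Then $\|u_*\|_{\dot H^1}\le C\delta^{-1/3}$ and $\|u_*-v(t_*)\|\le C\delta^{2/3}$. Being a contraction that commutes with translations, $S_t$ does not increase the $\dot H^1$-seminorm. Also $\|Qw-w\|\le\delta\|w_x\|$ for $w\ge0$. So part (i) with $s=1$ yields
\[
\|v(t)-S_{t-t_*}u_*\|\le C\delta^{2/3}\qquad\text{for all }t\ge t_* .
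\]
On the other hand, $\wass(u_*^2,\rho(t_*))\le\wass(\rho^\delta(0),\mu)+C\delta^{1/6}$ by the bounds above and \eqref{eq:flux}. Applying \eqref{eq:stab} from time $t_*$ on proves (iii) for $t\ge2\delta$. For $t<2\delta$ the claim is trivial, since the right-hand side is bounded below.
\end{proof}

\appendix
\section{Approximation of non-negative Sobolev functions}

\begin{lemma}\label{lem:K}
Let $s>0$ and $0\le u_0\in H^s(\crc)$, $u_0\ne0$. Then $K(t,u_0)\le C_s\|u_0\|_{\dot H^s}t^{\sigma/4}$ for $0<t\le1$, where $\sigma=s$ if $s\le2$, and $\sigma=\sigma(s)>2$ if $s>2$.
\end{lemma}

\begin{proof}
Let $M=\|u_0\|_{\dot H^s}$ and $0<\ell\le1$; constants may depend on $s$. Put $f=k_\ell*u_0\in\D$ and $g=f_{xx}$. Since $u_0\ge0$, we have $|g|\le\ell^{-2}f$. If $s\le2$, Fourier series give $\|u_0-f\|\le CM\ell^s$ and
\[
\|A(f)\|\le\|f_{xxxx}\|+\ell^{-2}\|g\|\le CM\ell^{s-4}.
\]
The choice $\ell=t^{1/4}$ settles this case.

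If $s>2$, we may assume $s=2+\eps$ with $0<\eps<1$. We show that little of $g$ lives on the set $E=\{\ell|g|>f\}$. Divide $\crc$ into intervals $I$ of length $L=1/\lceil\ell^{-1/4}\rceil$. Let $g_I$ be the mean of $g$ on $I$, and put $a_I=\|g\|_{L^2(I)}$ and $d_I=\|g-g_I\|_{L^2(I)}$. Then $\sum a_I^2\le M^2$, and $\sum d_I^2\le CL^{2\eps}M^2$ by the fractional Poincar\'e inequality.

On each $I$ there is a polynomial $P$ with $P''=g_I$ and $|f-P|\le L^{3/2}d_I$. On the set $E\cap I\cap\{|g|\le2|g_I|\}$ we have $|P|\le2\ell|g_I|+L^{3/2}d_I$. If $g_I\ne0$, this set thus has measure at most $C(\ell+L^{3/2}d_I/|g_I|)^{1/2}$; otherwise it is empty. Where $|g|>2|g_I|$, we have $|g|\le2|g-g_I|$. Using $Lg_I^2\le a_I^2$ and H\"older's inequality, we find
\[
\int_Eg^2\dd x\le C\sum_I\Big(d_I^2+\frac{\ell^{1/2}}La_I^2+a_I^{3/2}d_I^{1/2}\Big)\le CM^2\ell^{\eps/8}.
\]
Consequently,
\[
\|g^2/f\|^2\le\ell^{-2}\|g\|^2+\ell^{-4}\int_Eg^2\dd x\le CM^2\ell^{-4+\eps/8}.
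\]
Together with $\|f_{xxxx}\|\le CM\ell^{-2+\eps}$ and $\|u_0-f\|\le CM\ell^2$, this gives $K(t,u_0)\le CM(\ell^2+t\,\ell^{-2+\eps/16})$. Choosing $\ell^{4-\eps/16}=t$ proves the claim with $\sigma=8/(4-\eps/16)$.
\end{proof}

\end{document}
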